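\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}[prop]{Lemma}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\T{{\mathcal T}}
\def\M{{\mathcal M}}
\def\W{{\mathcal W}}
\def\basepoint{\circledast}

\begin{document}

\title{Thurston's pullback map and Newton's method for $z^3-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A postcritically finite rational map $f$ acts on a Teichm\"uller space by
Thurston's pullback map $\sigma_f$. Buff, Epstein, Koch and Pilgrim proved
that $\sigma_f$ can be
\begin{enumerate}
\item a covering of an open dense subset, with an attracting fixed point,
\item a ramified Galois covering of the whole space, with a superattracting
fixed point, or
\item constant.
\end{enumerate}
We give a short proof of their theorem. If $N$ is Newton's map for $z^3-1$,
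the three cases are realized by $N(z)$, $N(1/z)$ and $N(z^3)$. One
application of Cardano's formula settles the first two, and the third
requires no computation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $\P^1$ is the Riemann sphere, homeomorphisms preserve
orientation, and Riemann surfaces are connected. Let $f$ be a branched
self-covering of the sphere, of degree at least $2$, and let $V_f$ be its set
of critical values. One calls $f$ a {\em Thurston map} when the
{\em postcritical set}
\[P_f=\bigcup_{n\geq 0}f^{\circ n}(V_f)\]
is finite. The Thurston maps constructed below are all rational.

Pulling back complex structures by $f$ defines a holomorphic self-map
$\sigma_f$ of the Teichm\"uller space of the sphere marked by $P_f$.
Thurston's characterization of rational maps, in the account of Douady and
Hubbard \cite{DH}, is proved by iterating this {\em pullback map} in search of
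a fixed point. We say that $\sigma_f$ is {\em contracting} if it strictly
decreases the Teichm\"uller distance between any two distinct points.

Buff, Epstein, Koch and Pilgrim \cite[Theorem 1.1]{BEKP} discovered three very
different ways in which a contracting pullback map with a fixed point can
behave. We prove their theorem in the following explicit form. Set
\[\omega=e^{2\pi i/3},\qquad \Theta=\{1,\omega,\omega^2\},\qquad
P=\Theta\cup\{\infty\},\]
and let
\[N(z)=\frac{2z^3+1}{3z^2}\]
be Newton's map for the polynomial $z^3-1$.

\begin{theo}\label{main}
The rational maps
\[f_1(z)=N(z),\qquad f_2(z)=N(1/z)\qquad\text{and}\qquad f_3(z)=N(z^3)\]
are Thurston maps with postcritical set $P$. Their pullback maps are
contracting and fix the basepoint $\basepoint$ of
$\T=\mathrm{Teich}(\P^1,P)$. Moreover:
\begin{enumerate}
\item $\sigma_{f_1}$ has invertible derivative at $\basepoint$, its image is
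open and dense in $\T$, and $\sigma_{f_1}:\T\to\sigma_{f_1}(\T)$ is a
covering;
\item $\sigma_{f_2}$ has vanishing derivative at $\basepoint$, its image is
all of $\T$, and $\sigma_{f_2}:\T\to\T$ is a ramified Galois covering;
\item $\sigma_{f_3}$ is constant.
\end{enumerate}
\end{theo}

Since $|P|=4$, the space $\T$ has dimension $1$, so that none of these
assertions is vacuous.

In \cite{BEKP}, the three cases are treated by three separate constructions.
Case (1) is deduced from a general result on polynomials with periodic
critical points; for the existence statement alone, one may instead use the
computation of Bartholdi and Nekrashevych \cite{BN} for the rabbit polynomial.
Case (3) comes from a composition trick of McMullen, and has since been studied
extensively (see \cite{F,CW}). Case (2) is the one for which we know of no
earlier shortcut. There, one classifies the cubic rational maps with three
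prescribed critical points and values, computes the fourth critical point and
its image, solves for the parameter of the family as a function on
Teichm\"uller space, and concludes with coverings of orbifolds. Lodge \cite{L}
presents the same computation.

Our observation is that the parameter in case (2) is itself given by a pullback
map, namely that of $N$. If $\pi$ denotes the projection to moduli space, then
in a suitable coordinate
\[\pi\circ\sigma_{f_2}=(\pi\circ\sigma_{f_1})^2.\]
Thus (2) becomes a consequence of the proof of (1). There is no classification
to carry out and no parameter to solve for, and an elementary lemma on
coverings takes the place of the orbifolds.

Section \ref{prelim} recalls the standard facts we need from Teichm\"uller
theory, introduces the coordinate, and proves the lemma. Sections \ref{pf1},
\ref{pf2} and \ref{pf3} treat the three cases in turn. No result of
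\cite{BEKP} is used. We do not revisit the supplementary results of that paper
on periodic polynomials and on criteria for $\sigma_f$ to be constant.

\medskip
\noindent{\bf Acknowledgements.}
Several ingredients are borrowed. The map $f_2$ is conjugate, by
$z\mapsto 1/z$, to the example $3z^2/(2z^3+1)$ of \cite[Section 4]{BEKP}, and
the maps $Y$ and $t\mapsto t^2$ used below already appear there. The strategy
of studying $\sigma_f$ through algebraic maps on moduli space comes from
\cite{BN}, \cite{BEKP} and \cite{K}. The map $f_3$ is an instance of McMullen's
construction \cite[Proposition 5.1]{BEKP}. Our coordinate is the classical
quotient of the two Lagrange resolvents of a cubic. To our knowledge, what is
new is the use of $N$ for all three cases and the resulting derivation of (2)
from (1).

\section{Preliminaries}\label{prelim}

Let us first check the postcritical sets. The critical points of $N$ are its
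double pole $0$ and the points of $\Theta$, which are fixed. Hence
$V_N=N(P\cup\{0\})=P$. For $k\in\{1,-1,3\}$, the map $z\mapsto z^k$ has its
critical values in $\{0,\infty\}$ and sends $P$ into $P\cup\{0\}$. So each
$f\in\{f_1,f_2,f_3\}$ satisfies $V_f=P$ and $f(P)\subseteq P$, whence $P_f=P$.

The Teichm\"uller space $\T$ is the set of classes $[\phi]$ of homeomorphisms
$\phi:\P^1\to\P^1$, taken up to isotopy relative to $P$ and postcomposition by
M\"obius transformations. Its basepoint is $\basepoint=[\mathrm{id}]$. The
moduli space $\M$ is the set of injections $P\hookrightarrow\P^1$ up to
postcomposition by M\"obius transformations; the cross-ratio identifies it with
a thrice-punctured sphere. We use two standard facts, for which see \cite{DH}
and \cite{H}.
\begin{itemize}
\item Restriction to $P$ is a holomorphic universal covering $\pi:\T\to\M$.
Thus $\T$ is a disk, and its Teichm\"uller metric is a constant multiple of
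its hyperbolic metric.
\item Let $f$ be a rational map with $P_f=P$. For each homeomorphism $\phi$,
there is a homeomorphism $\psi$, unique up to postcomposition by a M\"obius
transformation, for which $F=\phi\circ f\circ\psi^{-1}$ is rational:
\[\xymatrix{
\P^1\ar[r]^{\psi}\ar[d]_{f} & \P^1\ar[d]^{F}\\
\P^1\ar[r]^{\phi} & \P^1.}\]
The pullback map $\sigma_f:[\phi]\mapsto[\psi]$ is well defined and
holomorphic on $\T$.
\end{itemize}
Taking $\phi=\psi=\mathrm{id}$ shows that $\sigma_f$ fixes $\basepoint$. By the
Schwarz--Pick lemma, $\sigma_f$ is contracting unless it is an automorphism of
$\T$. We will see that $\sigma_{f_1}$ omits some points, $\sigma_{f_2}$ has a
critical point, and $\sigma_{f_3}$ is constant, so all three are contracting.
It therefore remains to prove (1), (2) and (3).

We now choose a coordinate on $\M$. Sending $\infty$ to $\infty$, we may view a
point of $\M$ as a triple $(z_j)_{j\in\Z/3\Z}$ of distinct complex numbers, up
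to affine maps, where $z_j$ is the image of $\omega^j$. Any triple can be
written in exactly one way as
\[z_j=m+u\omega^j+v\omega^{-j}\qquad\text{with } m,u,v\in\C.\]
Since $z_{j+1}-z_{j-1}=(\omega-\omega^{-1})(u\omega^j-v\omega^{-j})$, the three
points are distinct if and only if $u^3\neq v^3$. In that case we call
$v/u\in\P^1-\Theta$ the {\em shape} of the triple. Affine maps change $m$
arbitrarily and multiply $(u,v)$ by an arbitrary nonzero scalar, so the shape
identifies $\M$ with $\P^1-\Theta$. This identification is holomorphic, because
the cross-ratio $(z_2-z_0)/(z_1-z_0)$ is a M\"obius function of $v/u$. In this
coordinate, $\pi(\basepoint)=0$ and, whenever $\phi(\infty)=\infty$,
\[\pi([\phi])=\text{the shape of }\bigl(\phi(\omega^j)\bigr)_j.\]

Finally, a holomorphic surjection $g:S\to S'$ of Riemann surfaces is a
{\em ramified covering} if every point of $S'$ lies in an open disk $D$ with
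the following property: on each component $U$ of $g^{-1}(D)$, the map
$g:U\to D$ is isomorphic to a self-map $z\mapsto z^n$ of the unit disk, for
some $n\geq 1$. Coverings are the case where $n$ is always $1$. We say that $g$
is {\em Galois} if the automorphisms $h$ of $S$ satisfying $g\circ h=g$ act
transitively on every fiber.

\begin{lemme}\label{cover}
Let $g:S\to S'$ and $\rho:S'\to S''$ be holomorphic maps of Riemann surfaces,
where $\rho$ is a covering. If $\rho\circ g$ is a covering (respectively, a
ramified covering), then so is $g$. In particular, $g$ is surjective.
\end{lemme}

\begin{proof}
Let $D\subset S''$ be a disk as in the definition, for the map $\rho\circ g$,
and let $D'$ be a component of $\rho^{-1}(D)$. Since $D$ is simply connected,
$\rho:D'\to D$ is an isomorphism. Each component of $g^{-1}(D')$ is a component
of $(\rho\circ g)^{-1}(D)$, and on it $g=(\rho|_{D'})^{-1}\circ(\rho\circ g)$
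has the required form. In particular, $D'$ is either contained in $g(S)$ or
disjoint from it. As the disks $D'$ cover the connected surface $S'$, the map
$g$ is surjective.
\end{proof}

\section{Proof of (1)}\label{pf1}

In this section, we determine $\sigma_{f_1}$. Set
\[A=\pi\circ\sigma_{f_1},\qquad \W=\P^1-\{t~;~t^6=1\}\subset\M
\qquad\text{and}\qquad Y(t)=\frac{t(t^3+2)}{2t^3+1}.\]

\begin{prop}\label{prop_cover}
The maps $A:\T\to\W$ and $\sigma_{f_1}:\T\to\pi^{-1}(\W)$ are coverings.
\end{prop}

This gives (1). Indeed, $\pi^{-1}(\W)$ is the complement in $\T$ of the
nonempty closed discrete set $\pi^{-1}(-\Theta)$, so it is open, dense and
connected, and the derivative of a holomorphic covering is everywhere
invertible. We will deduce Proposition \ref{prop_cover} from the following
identity.

\begin{prop}\label{prop_identity}
We have $Y\circ A=\pi$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop_cover} assuming Proposition
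\ref{prop_identity}]
The map $Y$ has degree $4$ and satisfies
\[Y(t)-1=\frac{(t-1)^3(t+1)}{2t^3+1}\qquad\text{and}\qquad
Y(\omega t)=\omega Y(t).\]
Thus $Y^{-1}(\M)=\W$, and $Y$ has local degree $3$ at each point of $\Theta$.
This accounts for all six of its critical points, so $Y:\W\to\M$ is a covering.
Since $Y\circ A=\pi$, the map $A$ takes its values in $\W$, and Lemma
\ref{cover} shows that $A:\T\to\W$ is a covering. Since
$\pi\circ\sigma_{f_1}=A$, the same lemma, applied with
$\rho=\pi:\pi^{-1}(\W)\to\W$, shows that $\sigma_{f_1}:\T\to\pi^{-1}(\W)$ is a
covering.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_identity}]
Given $\tau\in\T$, choose a representative $\phi$ of $\tau$ fixing $\infty$, a
homeomorphism $\psi$ fixing $0$ and $\infty$, and a rational map $F$, such that
\begin{equation}\label{eq_diagram}
\phi\circ N=F\circ\psi.
\end{equation}
Like $N$, the map $F$ has a double pole at $0$, a simple pole at $\infty$, and
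no other pole. After postcomposing $\phi$ and $F$ with an affine map, we may
therefore write
\[F(z)=\frac{2z}{3}+\frac{2p}{z}+\frac{q}{3z^2}\quad\text{with } q\neq0,
\qquad\text{so that}\qquad F'(z)=\frac{2(z^3-3pz-q)}{3z^3}.\]
The three points $c_j=\psi(\omega^j)$ are critical for $F$, so they are the
roots of $z^3-3pz-q$. Their sum being $0$, we have
\[c_j=u\omega^j+v\omega^{-j}\qquad\text{with}\qquad v/u=\pi([\psi])=A(\tau).\]
Cubing gives $c_j^3=3uv\,c_j+u^3+v^3$ for all $j$, which yields Cardano's
relations $p=uv$ and $q=u^3+v^3$.

We now divide the equation $q=c_j^3-3pc_j$ by $c_j$, and then by $c_j^2$. The
first division gives
\begin{equation}\label{eq_inverse}
\frac{q}{c_j}=c_j^2-3uv=-uv+v^2\omega^j+u^2\omega^{-j}.
\end{equation}
The second gives $q/c_j^2=c_j-3p/c_j$, whence $F(c_j)=c_j+p/c_j$. Since $N$
fixes $\omega^j$, we have $\phi(\omega^j)=F(c_j)$, and so
\[q\,\phi(\omega^j)=(u^3+v^3)\,c_j+uv\cdot\frac{q}{c_j}
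=-u^2v^2+u(u^3+2v^3)\,\omega^j+v(2u^3+v^3)\,\omega^{-j}.\]
Reading off the shape of this triple, we find
\[\pi(\tau)=\frac{v(2u^3+v^3)}{u(u^3+2v^3)}=Y(v/u)=Y\bigl(A(\tau)\bigr).
\qedhere\]
\end{proof}

\section{Proof of (2)}\label{pf2}

In this section, we read off $\sigma_{f_2}$ from the preceding computation.

\begin{prop}\label{prop_square}
We have $\pi\circ\sigma_{f_2}=A^2$, the square of the function $A$.
\end{prop}

\begin{proof}
Keep the notation of the previous proof, and set $\chi(z)=1/\psi(1/z)$. By
(\ref{eq_diagram}),
\[\phi\circ f_2(z)=F\bigl(\psi(1/z)\bigr)=F\bigl(1/\chi(z)\bigr).\]
As $z\mapsto F(1/z)$ is rational, $\sigma_{f_2}(\tau)=[\chi]$. The
homeomorphism $\chi$ fixes $\infty$, and by (\ref{eq_inverse}),
\[q\,\chi(\omega^j)=\frac{q}{c_{-j}}=-uv+u^2\omega^j+v^2\omega^{-j}.\]
This triple has shape $v^2/u^2=A(\tau)^2$.
\end{proof}

Since $\W$ is the full preimage of $\M$ under $t\mapsto t^2$, squaring is a
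ramified covering $\W\to\M$. Precomposing with the covering $A:\T\to\W$, we see
that $A^2:\T\to\M$ is a ramified covering. By Proposition \ref{prop_square} and
Lemma \ref{cover}, the map $\sigma_{f_2}:\T\to\T$ is a ramified covering, and
in particular it is surjective.

Next, $A$ and $\pi$ are local isomorphisms and $A(\basepoint)=0$. So
Proposition \ref{prop_square} shows that $\sigma_{f_2}$ has local degree $2$ at
$\basepoint$, and its derivative vanishes there.

It remains to prove that $\sigma_{f_2}$ is Galois. Suppose that
$\sigma_{f_2}(\tau)=\sigma_{f_2}(\tau')$. Then $A(\tau')=\varepsilon A(\tau)$
for some $\varepsilon\in\{1,-1\}$. Both $A$ and $\varepsilon A$ are universal
coverings of $\W$, so there is an automorphism $h$ of $\T$ with
\[h(\tau)=\tau'\qquad\text{and}\qquad A\circ h=\varepsilon A.\]
The maps $\sigma_{f_2}\circ h$ and $\sigma_{f_2}$ are then two lifts of $A^2$
under the covering $\pi$, and they agree at $\tau$. Hence
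$\sigma_{f_2}\circ h=\sigma_{f_2}$, which completes the proof of (2).

\section{Proof of (3)}\label{pf3}

Let $\tau\in\T$, and take $\phi$, $\psi$ and $F$ as in (\ref{eq_diagram}).
Because $\psi$ fixes $0$ and $\infty$, it lifts under $z\mapsto z^3$ to a
homeomorphism $\chi$ which fixes $0$ and $\infty$ and satisfies
$\chi(z)^3=\psi(z^3)$. Then
\[\phi\circ f_3(z)=F\bigl(\psi(z^3)\bigr)=F\bigl(\chi(z)^3\bigr),\]
so $\sigma_{f_3}(\tau)=[\chi]$. The points $\chi(\omega^j)$ are the three cube
roots of $\psi(1)$. They thus form a triple $(c\omega^j)_j$ or
$(c\omega^{-j})_j$, whose shape is $0$ or $\infty$.

Consequently, the continuous map $\sigma_{f_3}$ sends the connected space $\T$
into the discrete set $\pi^{-1}(\{0,\infty\})$, and it is constant. This proves
(3), and with it Theorem \ref{main}. \qed

\begin{thebibliography}{BEKP}

\bibitem[BN]{BN} {\sc L. Bartholdi} \& {\sc V. Nekrashevych},
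{\em Thurston equivalence of topological polynomials},
Acta Math. 197 (2006), 1--51.

\bibitem[BEKP]{BEKP} {\sc X. Buff, A. Epstein, S. Koch} \& {\sc K. Pilgrim},
{\em On Thurston's pullback map}, in {\em Complex Dynamics: Families and
Friends}, A K Peters, 2009, 561--583. Corrected version: arXiv:1105.1763.

\bibitem[CW]{CW} {\sc G. Cui} \& {\sc Y. Wang},
{\em Rational maps with constant Thurston pullback mapping},
arXiv:2507.04215.

\bibitem[DH]{DH} {\sc A. Douady} \& {\sc J. H. Hubbard},
{\em A proof of Thurston's topological characterization of rational
functions}, Acta Math. 171 (1993), 263--297.

\bibitem[F]{F} {\sc K. Filom},
{\em On the rank of the Thurston pullback map}, arXiv:2202.00768.

\bibitem[H]{H} {\sc J. H. Hubbard},
{\em Teichm\"uller Theory and Applications to Geometry, Topology, and
Dynamics, Volume 1}, Matrix Editions, 2006.

\bibitem[K]{K} {\sc S. Koch},
{\em Teichm\"uller theory and critically finite endomorphisms},
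Adv. Math. 248 (2013), 573--617.

\bibitem[L]{L} {\sc R. Lodge},
{\em Boundary values of the Thurston pullback map},
Conform. Geom. Dyn. 17 (2013), 77--118; arXiv:1212.2672.

\end{thebibliography}

\end{document}
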